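\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{Networks of noisy grid cells can keep track of position\\ for exponentially long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noise makes the pattern of a grid cell module diffuse, and the independent diffusion of several modules destroys the position they encode together. We show that coupling can overcome this. For every noise strength and every sigmoidal firing rate, we construct networks of $N$ reflected noisy neurons in which order $N$ hexagonal modules of bounded size remain coherent for a time $e^{cN}$ and encode position over a range $e^{cN/\log N}$. The networks integrate arbitrary slow motions with a prescribed relative error, and they follow lattice walks with no accumulation of error. All errors are corrected by the noisy neurons themselves. We also prove that every network of $N$ such neurons forgets its past within a time $e^{CN}$, so the lifetime is optimal up to the constant in the exponent.
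\end{abstract}

\section{Introduction}

A grid cell fires when an animal is close to a vertex of a hexagonal lattice \cite{Hafting}. Cells with a common lattice spacing form a module. A module is usually modelled as a continuous attractor network whose phase integrates the velocity of the animal \cite{BF09}. One module determines position only modulo its lattice, but the joint phase of several modules determines it over a range exponential in their number \cite{FBB}. How this system copes with noise is a basic question about it \cite{Rowland}.

Two answers point in opposite directions. Burak and Fiete \cite{BF12} showed that the state of a continuous attractor of $N$ noisy neurons diffuses, typically at a rate of order $1/N$. For mean field rotators such a law is proved in \cite{BGP}. Moreover, a small relative drift of the modules causes an enormous error in the decoded position \cite{Burak}. On the other hand, Sreenivasan and Fiete \cite{SF} found that the joint phase is an exponentially strong analog error-correcting code. Their decoder needs a readout cell for each position, so its size is proportional to the range. Couplings that reduce the relative drift are studied in \cite{MB,AB}. This leaves the question whether $N$ noisy neurons, \emph{decoder included}, can maintain a moving grid code of exponential range for an exponential time.

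We answer it, up to a logarithm in the exponent of the range, for the neurons considered by Carrillo, Clini and Solem \cite{CCS}. They proved the mean field limit on bounded time intervals. Bifurcations and stability for the limiting Fokker--Planck equation are treated in \cite{CHS,CRS1,CRS2}. For a general class of mean field diffusions, exponentially long confinement near one stable equilibrium is proved in \cite{CC}.

The closest earlier result is that of Chaudhuri and Fiete \cite{CF}, whose Hopfield networks on expander graphs have exponentially many robust fixed points. Networks that stabilize discrete grid states appear in \cite{FST,Chandra}. The robustness in these works concerns the retrieval of stored discrete states. The fault-tolerant circuits of \cite{Zlokapa} use grid codes, with one decoding neuron for each value. Here the state has to move continuously, in real time, while all its neurons are noisy.

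The model is as follows. There are $N$ neurons, arranged in columns. Column $a$ contains $M_a$ neurons, whose activity levels $u_{ak}\ge0$ solve
\begin{equation}\label{model}
\begin{aligned}
du_{ak}&=\big(-u_{ak}+\phi(h_a(t))\big)\,dt+\sigma\,dW_{ak}+d\ell_{ak},\\
h_a(t)&=B_a+b_a\cdot v(t)+\sum_{a'}K_{aa'}\,\bar u_{a'}(t),\qquad
\bar u_a=\frac1{M_a}\sum_{k=1}^{M_a}u_{ak}.
\end{aligned}
\end{equation}
The $W_{ak}$ are independent Brownian motions. The reflection term $\ell_{ak}$ is continuous and nondecreasing, and grows only when $u_{ak}=0$. The input $v(t)\in\R^2$ is the velocity of the animal, whose position is $X(t)=x_0+\int_0^tv$. These are the equations of \cite{CCS} with unit relaxation times, the orientation absorbed into the label $a$, and a general connectivity $K$, which we shall choose.

In our networks a reference module integrates the velocity, and so holds an estimate $\xi$ of $X$ modulo a lattice. The other modules sit on the edges $e$ of an expander graph which has an automorphism $S$ of large order. Module $e$ has phase $\omega_e\xi$, and the frequencies obey two families of local integer relations:
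\begin{equation}\label{idea}
Q\,\omega_e=\omega_{Se}+g_e\quad\text{on each edge},\qquad
H\,(\omega_e)_{e\ni w}=0\quad\text{at each vertex }w.
\end{equation}
The first family is a chain of gears of ratio $Q$. It produces the range and contracts small errors, which are present in all modules. The second consists of parity checks. It removes large errors, which are present in few modules. The system \eqref{idea} is overdetermined, and the main point is that it is solvable when $g$ is an integer codeword and $S$ preserves the code.

Gears alone give the shift-map codes of \cite{CW,VC}, which are related to grid cells in \cite{Yoo}. The checks and their decoding follow \cite{SS,Zemor}, and the use of sparse checks for storage with unreliable components goes back to \cite{Taylor}. Expander codes over finite fields with a cyclic symmetry of order $N/\log N$ are due to \cite{PK}, building on \cite{ACKM}. As far as we know, the combination \eqref{idea} and its realization by noisy neurons are new.

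Section~\ref{sec:main} states the results. Section~\ref{sec:column} proves a mean field limit for one column, uniformly in its input. The code is constructed in Section~\ref{sec:code} and the network that corrects it in Section~\ref{sec:correct}. Section~\ref{sec:integrate} adds the velocity input and completes the construction. Section~\ref{sec:limits} proves the bounds valid for all networks.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Hypotheses and notation}

Throughout, $\sigma>0$ is arbitrary, and $\phi:\R\to\R$ is bounded, Lipschitz, nondecreasing and nonconstant. We put $A=\sup|\phi|$ and $\phi_\pm=\phi(\pm\infty)$. Velocities are deterministic, bounded and measurable. The coefficients of \eqref{model} are Lipschitz, so it has a unique strong solution \cite{LS,CCS}. We write $u(t)$ for the vector of all activities. The \emph{weight} of a network is $\max_a(|B_a|+|b_a|+\sum_{a'}|K_{aa'}|)$.

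If $\phi(h_a)$ is replaced by a constant $f$, the invariant law of a neuron has density proportional to $e^{-(u-f)^2/\sigma^2}$ on $[0,\infty)$. Its mean $\mu(f)$ is smooth, and $\mu'>0$ because $\mu'$ is $2/\sigma^2$ times the variance. We set $\Psi=\mu\circ\phi$. Initial data are \emph{prepared with inputs $h^0_a$} if the $u_{ak}(0)$ are independent of each other and of the future noise, and have this law with $f=\phi(h_a^0)$.

Let $\Lambda=\Z\mathbf e_1+\Z\mathbf e_2$, where $\mathbf e_1,\mathbf e_2$ are unit vectors at an angle $\pi/3$. Let $\T=\R^2/\Lambda$, and let $\|x\|$ be the distance from $x$ to $\Lambda$. The normalized activity of a column is
\[
\hat u_a=\frac{\bar u_a-\mu(\phi_-)}{\mu(\phi_+)-\mu(\phi_-)}.
\]

\begin{definition}
Let $\eps,\nu\in(0,1/100)$, and let $\Sigma\subset\T$ be a finite grid with a map $\pi:\T\to\Sigma$ such that $\|\pi(\theta)-\theta\|\le\eps$. A column is \emph{on} if $\hat u_a\ge1-\nu$, and \emph{off} if $\hat u_a\le\nu$. A \emph{module} is a family of columns indexed by $\Sigma$. It \emph{displays} the phase $\theta\in\T$ if its column $p$ is on whenever $\|p-\theta\|\le3\eps$, and off whenever $\|p-\theta\|\ge6\eps$.
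\end{definition}

If a module displays $\omega x$ at each position $x$, its column $p$ fires around the points of the hexagonal lattice $\omega^{-1}(p+\Lambda)$. Its neurons are then grid cells of spacing $1/\omega$.

Given a speed limit $v_*$, we call $X$ a \emph{lattice walk} if $|v|\le v_*$ and $X(t)\in\Lambda$ during at least three quarters of each interval $[8j/v_*,8(j+1)/v_*]$, $j=0,1,\dots$. In each of these intervals the animal is free to step to any of the six neighbouring sites.

\subsection{Main results}

The first two theorems are proved in Sections \ref{sec:column}--\ref{sec:integrate}.

\begin{theorem}[Persistence of the grid patterns]\label{thm:persist}
Let $\eta\in(0,1)$. There are constants $c,C>0$, $v_*\in(0,1)$ and parameters $\eps,\nu,\Sigma$, depending only on $\eta,\sigma,\phi$, with the following property. For every large $N$ there is a network \eqref{model} with at most $N$ neurons and weight at most $C$. It contains a family of at least $cN$ modules of at most $C$ neurons each. Each of them has a frequency $\omega\in[c,1)$, and these frequencies are within a factor $2$ of one another.

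For every $x_0\in\R^2$ there are prepared initial data such that, for every velocity with $|v|\le v_*$, the following holds with probability at least $1-e^{-cN}$. There is a Lipschitz path $\xi$ in $\R^2$ such that, for all $t\le e^{cN}$,
\begin{enumerate}
\item[(a)] all but a fraction $\eta$ of these modules display their phase $\omega\,\xi(t)$;
\item[(b)] $|\xi(t)-X(t)|\le\eta\,v_*t$;
\item[(c)] $|\xi(t)-X(t)|\le0.26$ if $X$ is a lattice walk.
\end{enumerate}
\end{theorem}

The point $\xi(t)$ of the plane can be recovered from the state of the network at the single time $t$.

\begin{theorem}[Path integration over an exponential range]\label{thm:range}
The networks of Theorem~\ref{thm:persist} can be chosen with a measurable map $D$ from states to $\R^2$, independent of $x_0$, $v$ and $t$, such that on the same event
\[
|D(u(t))-\xi(t)|\le\min(\eta,1/100)\qquad\text{whenever }t\le e^{cN}\text{ and }|\xi(t)|\le R:=e^{cN/\log N}.
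\]
In particular, if $x_0=0$, then
\begin{equation}\label{relative}
|D(u(t))-X(t)|\le\eta\,(1+v_*t)\qquad\text{for all }t\le R/2.
\end{equation}
If $X$ is a lattice walk in the disc $\{|x|\le R-1\}$, then
\begin{equation}\label{exact}
|D(u(t))-X(t)|\le1/3\qquad\text{for all }t\le e^{cN}.
\end{equation}
\end{theorem}

By \eqref{exact}, rounding $D(u(t))$ identifies the current site exactly, after exponentially many steps and without any sensory cue. The next theorem, proved in Section~\ref{sec:limits}, limits what any connectivity can achieve.

\begin{theorem}[Limits for arbitrary networks]\label{thm:limits}
Consider any network \eqref{model} with $N$ neurons and any initial law with a finite second moment.
\begin{enumerate}
\item[(a)] Let $u,u'$ be the solutions for two velocities which coincide after time $t_0$. There is $C=C(\sigma,A)$ such that, for all integers $t\ge0$,
\[
d_{TV}\big(\mathrm{Law}\,u(t_0+t),\mathrm{Law}\,u'(t_0+t)\big)\le\big(2+\E|u(0)|^2\big)\exp\big(-t\,e^{-CN}\big).
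\]
\item[(b)] Suppose that $|b_a|\le b$ for all $a$, and let $c_0=\sigma/(4b\Lip\phi)$. For every $t>0$ and every measurable map $D$, there is a constant velocity of size at most $2c_0/\sqrt{Nt}$ for which
\[
\Prob\Big(|D(u(t))-X(t)|\ge c_0\sqrt{t/N}\Big)\ge3/8.
\]
\end{enumerate}
\end{theorem}

Apply (a) to two lattice walks that come to rest at different sites. It shows that the time in \eqref{exact} is optimal up to the value of $c$. Next apply it to two runs in opposite directions, each followed by a rest one tenth as long. It shows that \eqref{relative} with $\eta<1/2$ cannot hold beyond a time $e^{C'N}$. Thus the longest time for which $N$ noisy neurons can integrate velocity is $\exp(N^{1-o(1)})$. Part (b) shows that a bounded error, as in \eqref{exact}, is impossible for unrestricted motions.

\begin{remark}
By Theorem~\ref{thm:limits}(a), an isolated module of bounded size forgets its phase in a bounded time. The persistence in Theorem~\ref{thm:persist} is therefore a collective effect. The entries of our matrices $K$ belong to a finite set independent of $N$, although the range depends on exponentially small details of the frequencies.
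\end{remark}

\begin{remark}
The connectivity is designed for the task. We make no claim about the Mexican hat kernel of \cite{BF09}, and our constants are far from biological values. We do not remove the logarithm in $R$. For general motions, we do not close the gap between the errors $\eta v_*t$ and $\sqrt{t/N}$. The map $D$ only expresses what the state encodes, and it takes no part in the dynamics.
\end{remark}

\section{The mean field limit of a single column}\label{sec:column}

In this section we show that a column acts as a deterministic filter, outside an unlikely event which depends only on its own noise.

Consider one neuron with drive $f(t)=\phi(h(t))$, and put $dY=f\,dt+\sigma\,dW$. Skorokhod's formula, applied to $e^tu(t)$, gives
\begin{equation}\label{skorokhod}
e^tu(t)=\max\Big\{u(0)+\int_0^te^r\,dY(r),\ \max_{0\le s\le t}\int_s^te^r\,dY(r)\Big\}.
\end{equation}
This identity is pathwise, the integrals being defined by parts. Extend $W$ to a two-sided Brownian motion. For a measurable $f:\R\to[-A,A]$ define
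\begin{equation}\label{past}
\mathcal U[f](t)=\max_{s\in[0,\infty]}\Big\{\int_0^se^{-r}f(t-r)\,dr+Z(t,s)\Big\},\qquad
Z(t,s)=\sigma\int_{t-s}^te^{r-t}\,dW(r).
\end{equation}
By \eqref{skorokhod}, $\mathcal U[f]$ solves the reflected equation. For constant $f$ it is stationary, so it has the invariant law. Hence we may realize prepared initial data by setting $h_a(t)=h_a^0$ for $t<0$. Then $u_{ak}(t)=\mathcal U_{ak}[\phi(h_a)](t)$ for all $t\ge0$.

For deterministic $f$ put $\M[f](t)=\E\,\mathcal U[f](t)$. For random $f$, we evaluate this deterministic functional on the realized path. The functional $\M$ is monotone, it equals $\mu(f)$ on constants, and
\begin{equation}\label{fading}
|\M[f](t)-\M[\tilde f](t)|\le\int_0^\infty e^{-r}\,|f-\tilde f|(t-r)\,dr.
\end{equation}
We call column $a$ \emph{$\delta$-accurate} at time $t$ if $|\bar u_a(t)-\M[\phi(h_a)](t)|\le\delta$.

\begin{lemma}[Uniform mean field limit]\label{lem:lln}
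For each $\delta>0$ there are $c_\delta,C_\delta>0$ with the following property. For each column $a$ and integer $j\ge0$ there is an event of probability at least $1-C_\delta e^{-c_\delta M_a}$, depending only on $(W_{ak})_k$, on which the column is $\delta$-accurate throughout $[j,j+1]$, whatever its input.
\end{lemma}

\begin{proof}
By stationarity take $j=0$. The functions $I(s)=\int_0^se^{-r}f(r)\,dr$ with $|f|\le A$ form a compact set $\mathcal K\subset C([0,\infty])$. The Gaussian field $Z_{ak}$ is continuous on $[0,1]\times[0,\infty]$, so its supremum norm has all exponential moments by Fernique's theorem. The same is then true of the i.i.d.\ continuous fields
\[
\zeta_k(t,I)=\max_s\{I(s)+Z_{ak}(t,s)\},\qquad(t,I)\in[0,1]\times\mathcal K.
\]
Let $o_k(r)$ be the modulus of continuity of $\zeta_k$. Choose $r>0$ with $\E\,o_1(r)\le\delta/4$, and choose a finite $r$-net of $[0,1]\times\mathcal K$. By Cram\'er's bound, the following holds outside an event of exponentially small probability in $M_a$: the average of the $o_k(r)$ is at most $\delta/2$, and at each point of the net the average of the $\zeta_k$ is within $\delta/4$ of its mean. The average is then within $\delta$ of its mean everywhere.
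\end{proof}

We use columns in two regimes. With large inputs they are switches, and with small inputs they are linear filters.

\begin{lemma}[Switching]\label{lem:switch}
For each $\nu>0$ there are $h_*,\delta_0>0$, $\tau_0\in(0,1)$ and an integer $T\ge1$ such that a column which is $\delta_0$-accurate at time $t$ has the following properties. First, $\hat u_a(t)\in[-\nu,1+\nu]$. Second, it is on at time $t$ if $h_a\ge h_*$ on $[t-T,t-\tau_0]$, and it is off at time $t$ if $h_a\le-h_*$ on that interval.
\end{lemma}

\begin{proof}
Monotonicity gives $\mu(\phi_-)\le\M[\phi(h_a)]\le\mu(\phi_+)$. If $\pm h_a\ge h_*$ on the interval, then by \eqref{fading}
\[
|\bar u_a(t)-\mu(\phi_\pm)|\le\delta_0+|\phi(\pm h_*)-\phi_\pm|+2A(\tau_0+e^{-T}),
\]
and this can be made arbitrarily small.
\end{proof}

Since $\phi$ is Lipschitz, nondecreasing and nonconstant, we can fix a point $h_0$ at which $\phi'(h_0)$ exists and is positive. Then $\Psi'(h_0)>0$.

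\begin{lemma}[Linear response]\label{lem:linear}
There is a probability density $\varrho$ on $(0,\infty)$, with tail $\bar\varrho(s)=\int_s^\infty\varrho$ satisfying $\bar\varrho\le\varrho$, such that
\[
\M[\phi(h_0+\lambda y)](t)=\Psi(h_0)+\lambda\Psi'(h_0)\,(\varrho*y)(t)+o(\lambda)\qquad\text{as }\lambda\downarrow0.
\]
The remainder is uniform in $t$ and in measurable functions $y$ bounded by a given constant.
\end{lemma}

\begin{proof}
Let $f_0=\phi(h_0)$ and $\zeta(s)=f_0(1-e^{-s})+Z(0,s)$. Let $s_-\le s_+$ be the extreme maximizers of $\zeta$ on $[0,\infty]$. By \eqref{past} and dominated convergence, the one-sided derivatives of $\mu$ at $f_0$ are $\E(1-e^{-s_\pm})$. As $\mu$ is smooth, $s_-=s_+=:s_*$ almost surely, and
\[
\varrho(s)=e^{-s}\,\Prob(s_*>s)/\mu'(f_0)
\]
is a probability density. Since $e^s\varrho(s)$ is nonincreasing, $\bar\varrho\le\varrho$.

Let $|f|\le1$ and $I(s)=\int_0^se^{-r}f(t-r)\,dr$. A maximizer $s$ of $\zeta+\lambda I$ satisfies $\zeta(s)\ge\max\zeta-2\lambda$. Therefore
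\[
0\le\max(\zeta+\lambda I)-\max\zeta-\lambda I(s_*)\le\lambda\sup\big\{|e^{-s}-e^{-s_*}|:\zeta(s)\ge\max\zeta-2\lambda\big\}.
\]
The supremum does not depend on $f$, is at most $1$, and tends to $0$ almost surely. Taking expectations gives $\M[f_0+\lambda f]=\mu(f_0)+\lambda\mu'(f_0)\,\varrho*f+o(\lambda)$, uniformly in $f$. We conclude by \eqref{fading}, since $\phi(h_0+\lambda y)=f_0+\lambda\phi'(h_0)y+o(\lambda)$.
\end{proof}

\section{A grid code with local checks}\label{sec:code}

In this section we construct the frequencies in \eqref{idea}. We fix a sufficiently large multiple $d$ of $200$ and put $m=d/200$.

\begin{lemma}[The graph]\label{lem:graph}
There is a constant $C_d$ such that, for every large $L$, there is a $d$-regular graph $(V,E)$ on $n=L\lceil C_d\log L\rceil$ vertices with an automorphism $S$, all of whose orbits on $V$ and on $E$ have length $L$, and with the following property. Write $\Gamma(w)$ for the set of neighbours of $w$, and put
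\[
U^+=\big\{w\in V:|\Gamma(w)\cap U|+|\Gamma(Sw)\cap U|>m\big\}.
\]
Then $|U^+|\le|U|/4$ whenever $|U|\le n/800$.
\end{lemma}

\begin{proof}
Let $n_0=\lceil C_d\log L\rceil$. By Friedman's theorem \cite{Friedman}, for large $n_0$ there is a simple $d$-regular graph on $n_0$ vertices whose eigenvalues, apart from the top one, have modulus at most $2\sqrt d$. A random shift $L$-lift replaces each vertex $w$ by $\{w\}\times\Z/L\Z$, and each edge $ww'$ by the edges from $(w,j)$ to $(w',j+j_{ww'})$, where the shifts $j_{ww'}$ are independent and uniform.

We use the following theorem of \cite{ACKM}. Suppose the base graph has nontrivial eigenvalues of modulus at most $\lambda$, where $\lambda\ge\sqrt d$ and $2\le d\le\sqrt{n_0/(3\log n_0)}$. Then all new eigenvalues of the lift are $O(\lambda)$ with probability $1-Le^{-\Omega(n_0/d^2)}$. For $d$ large, and then $C_d$ large, we obtain a lift whose nontrivial eigenvalues have modulus at most $d/2400$. Let $S(w,j)=(w,j+1)$.

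Let $U'$ be the set of vertices with more than $m/2$ neighbours in $U$. The expander mixing lemma gives
\[
\frac d{400}|U'|\le\frac dn|U'||U|+\frac d{2400}\sqrt{|U'||U|}.
\]
If $|U|\le n/800$, it follows that $|U'|\le|U|/9$. Finally, $U^+\subset U'\cup S^{-1}U'$.
\end{proof}

We label the edges at $w$ as $e_1(w),\dots,e_d(w)$, in such a way that $e_i(Sw)=Se_i(w)$. The checks at a vertex must work over the torus, and so modulo every prime at once.

\begin{lemma}[The local checks]\label{lem:inner}
There are an integer matrix $H$, with $d$ columns, at most $d/4$ rows and zero row sums, and an integer $C_H\ge1$, with the following property. If $y\in\T^d$, $Hy=0$, and $\|y_i\|\le r$ for all but at most $2m$ indices, then $\|y_i\|\le C_Hr$ for all $i$.
\end{lemma}

\begin{proof}
We find $H$ such that any $2m$ columns are independent modulo every prime $q$. As its first $2m$ rows take
\[
\Big((-1)^i\binom{d-1}{i}\,i^k\Big)_{0\le i<d},\qquad0\le k<2m.
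\]
Their sums vanish because $k<d-1$. By Vandermonde's determinant, they give the required independence for all $q\ge d$.

For $q<d$, draw $d/8$ rows independently and uniformly from the vectors of sum zero in $\mathbb F_q^d$. A nonzero vector with at most $2m$ nonzero entries is not constant, so it lies in their kernel with probability $q^{-d/8}$. Since
\[
\binom d{2m}q^{2m-d/8}\le2^{d(0.081+0.01-0.125)}<1,
\]
some choice has no such vector in its kernel. By the Chinese remainder theorem there are $d/8$ integer rows which reduce to these choices for all $q<d$. We can make their sums zero by lifting the first $d-1$ entries and solving for the last. These are the remaining rows of $H$.

For any set $I$ of $2m$ columns, the maximal minors of the submatrix $H_I$ have no common prime factor. Hence $H_I$ has an integer left inverse $H_I^{-}$. If $Hy=0$, then $y_I=-H_I^-H_{I^c}\,y_{I^c}$, and the claim follows from the triangle inequality.
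\end{proof}

Let $\|H\|$ be the largest $\ell^1$ norm of a row of $H$. Fix
\begin{equation}\label{constants}
G=25\|H\|,\qquad Q=8(C_H+4G),\qquad 0<8\eps<\min\Big\{\eta,\frac1{(Q+1)C_H+4G}\Big\}.
\end{equation}
In particular $8\eps<1/100$. None of these numbers depends on $L$. Call $g\in\R^E$ a \emph{codeword} if $H(g_{e_i(w)})_{i\le d}=0$ for every vertex $w$. If $g$ is a codeword, so is $(g_{Se})_e$.

\begin{lemma}[The frequencies]\label{lem:freq}
There is an integer codeword $g$ with entries in $[2G,4G]$ such that the vector
\[
\omega_e=\sum_{j\ge0}g_{S^je}\,Q^{-j-1}
\]
satisfies $k\omega\notin\Z^E$ for all integers $1\le k\le2^L$. Moreover, $\omega$ is a codeword, $Q\omega_e=\omega_{Se}+g_e$, and $2G/(Q-1)\le\omega_e\le4G/(Q-1)<1$.
\end{lemma}

\begin{proof}
The last sentence holds for any such $g$. There are at most $nd/4=|E|/2$ scalar checks, and each takes at most $\|H\|(G+1)$ values on $\{0,\dots,G\}^E$. So there are at least $((G+1)/\|H\|)^{|E|/2}\ge5^{|E|}$ vectors in this set on which all the checks agree. Subtract one of these vectors from each of them, and add the constant vector $3G$, which is a codeword. This gives at least $5^{|E|}$ integer codewords with entries in $[2G,4G]$.

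The base $Q$ digits of $\omega_e$ are the values of $g$ along the orbit of $e$. Thus $g$ is determined by the values of $\omega$ at $|E|/L$ edges, one from each orbit. If $k\omega\in\Z^E$, each of these values has fewer than $k$ possibilities. So each $k\le2^L$ excludes at most $2^{|E|}$ codewords. In total at most $2^{L+|E|}\le4^{|E|}$ are excluded.
\end{proof}

To each vertex $w$ we attach the closed subgroup $\mathcal Y_w\subset\T^{2d+1}$ of those $y=(y_0,\dots,y_{2d})$ for which
\[
H(y_1,\dots,y_d)=H(y_{d+1},\dots,y_{2d})=0,\qquad Qy_i=y_{d+i}+g_{e_i(w)}\,y_0\quad(1\le i\le d).
\]
By Lemma~\ref{lem:freq}, for every $x\in\R^2$ it contains the point
\[
y^w(x)=\big(x,\ (\omega_{e_i(w)}x)_{i\le d},\ (\omega_{e_i(Sw)}x)_{i\le d}\big)\pmod\Lambda.
\]
The next lemma uses both families of relations. It removes a few arbitrary errors and divides the remaining ones by eight.

\begin{lemma}[Local contraction]\label{lem:rigid}
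Let $y\in\mathcal Y_w$. Suppose that $\|y_0\|\le8\eps$, and that $\|y_i\|\le8\eps$ for all but at most $2m$ indices $i\in\{1,\dots,2d\}$. Then $\|y_i\|\le\eps$ for $1\le i\le d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inner}, $\|y_i\|\le8\eps C_H$ for all $i$. Let $\tilde y_i\in\R^2$ be a shortest representative of $y_i$. The vector $Q\tilde y_i-\tilde y_{d+i}-g_{e_i(w)}\tilde y_0$ belongs to $\Lambda$ and has length less than $1$ by \eqref{constants}. So it vanishes, and $|\tilde y_i|\le8\eps(C_H+4G)/Q=\eps$.
\end{proof}

\begin{lemma}[Separation]\label{lem:sep}
Let $x\in\R^2$ with $\|x\|\le8\eps$. Let $U$ be the set of endpoints of the edges with $\|\omega_ex\|>8\eps$. If $|U|\le n/800$, then $|x|\le8\eps$ or $|x|\ge2^{L-1}$.
\end{lemma}

\begin{proof}
If $w\notin U^+$, at most $m$ coordinates of $y^w(x)$ have norm above $8\eps$. Lemma~\ref{lem:rigid} then gives $w\notin U$. Thus $U\subset U^+$, and Lemma~\ref{lem:graph} forces $U=\emptyset$.

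Let $\tilde x$ and $\tilde y_e$ be shortest representatives of $x$ and $\omega_ex$ modulo $\Lambda$. As in the previous proof, $Q\tilde y_e=\tilde y_{Se}+g_e\tilde x$ for all $e$. Since $Q>1$, this linear system has the unique solution $\tilde y_e=\omega_e\tilde x$. Hence $\omega_e(x-\tilde x)\in\Lambda$ for all $e$. Writing $x-\tilde x=k_1\mathbf e_1+k_2\mathbf e_2$, we get $k_1\omega,k_2\omega\in\Z^E$. By Lemma~\ref{lem:freq}, either $k_1=k_2=0$, or one of them exceeds $2^L$ in modulus. In the second case $|x-\tilde x|\ge\frac{\sqrt3}2\,2^L$.
\end{proof}

\section{Error correction by noisy neurons}\label{sec:correct}

We now turn the code into a network. In this section the reference module is given from outside, and its activities may be any continuous adapted processes.

Fix $\Sigma$ and $\pi$ for the $\eps$ of \eqref{constants}. For each $w$ choose a finite set $\mathcal J_w\subset\mathcal Y_w$ which is $\eps$-dense in $\mathcal Y_w$ for the maximum of the coordinate norms. We can take $|\mathcal J_w|\le J$, with $J$ depending only on $d$ and $\eps$. Put
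\[
\nu=\min\{1/(16d),1/(4J)\},
\]
take $h_*,\delta_0,\tau_0,T$ from Lemma~\ref{lem:switch}, and set $\kappa=\eps/(2T)$.

Vertex $w$ \emph{owns} $d$ modules, one for each edge $e_i(w)$, with frequency $\omega_{e_i(w)}$. It also owns one \emph{detector} column for each $y\in\mathcal J_w$. All these columns have $M$ neurons, where $M$ is a constant chosen below. The vertex \emph{listens} to $2d+1$ modules:
\begin{itemize}
\item number $0$ is the reference module;
\item number $i$, for $1\le i\le d$, is the module for $e_i(w)$ owned by the endpoint other than $w$;
\item number $d+i$ is the module for $e_i(Sw)$ owned by the endpoint other than $Sw$.
\end{itemize}
Write $\hat u^{(i)}_p$ for the normalized activities of these modules, and $\hat u_y$ for those of the detectors. The input of detector $y$ is
\begin{equation}\label{detector}
4h_*\Big(2d\,\hat u^{(0)}_{\pi(y_0)}+\sum_{i=1}^{2d}\hat u^{(i)}_{\pi(y_i)}-4d+m+\frac12\Big).
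\end{equation}
The input of column $p$ in the $i$th module owned by $w$ is
\begin{equation}\label{gridcell}
4h_*\Big(\sum_{y\in\mathcal J_w,\ \|y_i-p\|\le4\eps}\hat u_y-\frac12\Big).
\end{equation}
These inputs have the form required in \eqref{model}, with bounded weight. When the activities involved lie in $[-\nu,1+\nu]$, the choice of $\nu$ gives two rules.
\begin{enumerate}
\item[(R1)] The input \eqref{detector} is at least $h_*$ if its reference column and all but at most $m$ of its other $2d$ columns are on. It is at most $-h_*$ if its reference column is off, or if more than $m$ of the others are off.
\item[(R2)] The input \eqref{gridcell} is at least $h_*$ if one of its detectors is on. It is at most $-h_*$ if all of them are off.
\end{enumerate}

To prepare the network at $x_0$, we assign fictitious activities to negative times. In a module of frequency $\omega$, with $\omega=1$ for the reference, put $\hat u_p=1$ if $\|p-\omega x_0\|\le4\eps$ and $\hat u_p=0$ otherwise. Define the inputs $h^0$ of the detectors by \eqref{detector}. Put $\hat u_y=1$ if this input is positive, and $\hat u_y=0$ otherwise. Define the remaining inputs $h^0$ by \eqref{gridcell}. With these conventions \eqref{detector} and \eqref{gridcell} hold at all real times.

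Let $\xi:(-\infty,t_1]\to\R^2$ be $\kappa$-Lipschitz and equal to $x_0$ for $t\le0$. We say that the reference \emph{follows $\xi$ up to $t_1$} if, for $0\le t\le t_1$, it displays $\xi(t)$ and its normalized activities lie in $[-\nu,1+\nu]$. A vertex is \emph{right} at time $t$ if each module it owns displays its phase $\omega_e\xi(t)$, and \emph{wrong} otherwise. All vertices are right at negative times.

\begin{lemma}\label{lem:local}
Suppose that the reference follows $\xi$ up to $t\ge0$. Let $U$ contain every vertex which is wrong at some time in $[t-2T,t-\tau_0]$. Let $w\notin U^+$, and suppose that all columns owned by $\{w\}\cup\Gamma(w)\cup\Gamma(Sw)$ are $\delta_0$-accurate on $[t-2T,t]\cap[0,\infty)$. Then $w$ is right at time $t$.
\end{lemma}

\begin{proof}
Let $y^*=y^w(\xi(t))$. During $[t-2T,t]$ every coordinate of $y^w(\xi(\cdot))$ stays within $\eps$ of that of $y^*$. Among the modules to which $w$ listens, call \emph{reliable} the reference and those whose owner is not in $U$. At most $m$ are unreliable. By Lemma~\ref{lem:switch} all the activities involved lie in $[-\nu,1+\nu]$, so (R1) and (R2) apply. Consider column $p$ of the $i$th module owned by $w$.

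Suppose that $\|p-y^*_i\|\le3\eps$. Choose $y\in\mathcal J_w$ within $\eps$ of $y^*$. During $[t-2T,t-\tau_0]$, each $\pi(y_j)$ is within $3\eps$ of the correct phase, so this column is on in every reliable module. By (R1) and Lemma~\ref{lem:switch}, detector $y$ is on throughout $[t-T,t]$. At negative times this holds by our convention. Since $\|y_i-p\|\le4\eps$, (R2) and Lemma~\ref{lem:switch} show that $p$ is on at time $t$.

Suppose that $\|p-y_i^*\|\ge6\eps$, and let $y$ be any detector in the sum \eqref{gridcell}. Then $\|y_i-y_i^*\|\ge2\eps$. Apply Lemma~\ref{lem:rigid} to $y-y^*\in\mathcal Y_w$. It shows that $\|y_j-y_j^*\|>8\eps$ either for $j=0$ or for more than $2m$ indices $j\ge1$. For such $j$, the point $\pi(y_j)$ stays farther than $6\eps$ from the correct phase, so this column is off during $[t-2T,t-\tau_0]$ if module $j$ is reliable. By (R1) and Lemma~\ref{lem:switch}, detector $y$ is off throughout $[t-T,t]$. By (R2) and Lemma~\ref{lem:switch}, $p$ is off at time $t$.
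\end{proof}

\begin{proposition}[Error correction]\label{prop:correct}
There is $M$, independent of $L$, such that for each $t_1>0$ the following holds with probability at least $1-(1+t_1)e^{-n}$. If the reference follows a path $\xi$ up to $t_1$, then at each time $t\le t_1$ at most $\eta n/1600$ vertices are wrong.
\end{proposition}

\begin{proof}
Let $I_j=[2Tj,2T(j+1))$ and $n_1=\eta n/3200$. Call a vertex \emph{noisy at step $j$} if, for one of its columns, the event of Lemma~\ref{lem:lln} with $\delta=\delta_0$ fails on one of the unit intervals that make up $(I_{j-1}\cup I_j)\cap[0,\infty)$. For fixed $j$, distinct vertices are noisy independently. Each is noisy with probability at most
\[
p_M=4T(d|\Sigma|+J)\,C_{\delta_0}e^{-c_{\delta_0}M}.
\]
Let $F_j$ be the set of $w$ for which $\{w\}\cup\Gamma(w)\cup\Gamma(Sw)$ contains a noisy vertex. Each noisy vertex accounts for at most $2d+1$ elements of $F_j$. So, for a large constant $M$,
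\[
\Prob(|F_j|>n_1)\le2^n\,p_M^{\,n_1/(2d+1)}\le e^{-n}.
\]
We may therefore assume that $|F_j|\le n_1$ for all $j\ge0$ with $2Tj\le t_1$.

The rest is deterministic, and concerns only times up to $t_1$. Let $U_j$ be the set of vertices which are wrong at some time in $I_j$, so that $U_{-1}=\emptyset$. We prove $|U_j|\le2n_1$ by induction on $j$. Let $U_j^k$ be the set of those which are wrong at some time in $I_j$ strictly before $2Tj+k\tau_0$. Then $U_j^0=\emptyset$, and Lemma~\ref{lem:local} gives
\[
U_j^{k+1}\subset F_j\cup\big(U_{j-1}\cup U_j^k\big)^+.
\]
If $|U_{j-1}|$ and $|U_j^k|$ are at most $2n_1$, their union has at most $4n_1\le n/800$ elements. Lemma~\ref{lem:graph} then gives $|U_j^{k+1}|\le n_1+n_1$. Since $U_j=U_j^k$ for large $k$, the induction is complete.
\end{proof}

The proposition holds for any reference. Together with Lemma~\ref{lem:sep}, it says that the network stores the lift to $\R^2$ of a slowly moving phase, and adds no error that grows with time.

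\section{Integration of the velocity}\label{sec:integrate}

It remains to build the reference module. We use feedback tuned to cancel the leak, as in \cite{Seung,EA}, and we must control the nonlinear memory that reflection gives to each column. The constants $\eps,\nu,\Sigma,h_*,\delta_0,T,\kappa$ are those of Section~\ref{sec:correct}.

\begin{proposition}[The integrator]\label{prop:integrator}
There are $v_*\in(0,1)$, $\delta_1>0$ and a network \eqref{model} with finitely many columns, containing a reference module, with the following property for all column sizes. For each $x_0$ there are prepared initial data such that, if $|v|\le v_*$ and all columns are $\delta_1$-accurate on $[0,t_1]$, then the reference follows a path $\xi$ up to $t_1$. This path satisfies (b) and (c) of Theorem~\ref{thm:persist} on $[0,t_1]$.
\end{proposition}

\begin{proof}
\emph{Step 1: the equation to be simulated.} For $\alpha=1,2$, define $\mathbf k_\alpha$ by $\mathbf k_\alpha\cdot\mathbf e_{\alpha'}=2\pi\delta_{\alpha\alpha'}$. Then $|\mathbf k_\alpha|=4\pi/\sqrt3<7.5$. Put $\beta=\min(\eta,1/160)$ and $\rho=\beta/60$. For $P=(q_\alpha,z_\alpha)_{\alpha=1,2}\in(\R\times\mathbb C)^2=\R^6$, let
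\[
F(P)=\Big(-q_\alpha,\ \big(1-|z_\alpha|^2+iq_\alpha-i\beta\,\mathrm{Im}(z_\alpha e^{iq_\alpha})\big)z_\alpha\Big)_{\alpha},\qquad
\mathbf v(t)=\big(\mathbf k_\alpha\cdot v(t)/v_*,\ 0\big)_\alpha .
\]
Suppose that a Lipschitz path $P$ equals $P_0=(0,e^{i\mathbf k_\alpha\cdot x_0})_\alpha$ for $t\le0$ and satisfies
\begin{equation}\label{shadow}
\big|\dot P-v_*(F(P)+\mathbf v)\big|\le v_*\rho\qquad\text{for almost every }t>0.
\end{equation}
Then $P$ remains in $\mathcal P=\{|q_\alpha|\le8,\ ||z_\alpha|-1|\le\rho\text{ for }\alpha=1,2\}$, because the perturbed field points strictly inwards along the boundary. On $\mathcal P$ we have $|P|<12$.

Let $\chi_\alpha=\arg z_\alpha+q_\alpha$, chosen continuously with $\chi_\alpha(0)=\mathbf k_\alpha\cdot x_0$, and define $\xi=(\chi_1\mathbf e_1+\chi_2\mathbf e_2)/2\pi$. Modulo $\Lambda$, $\xi$ is a continuous function of $P\in\mathcal P$. The error $\Delta_\alpha=\chi_\alpha-\mathbf k_\alpha\cdot X$ vanishes at time $0$, and \eqref{shadow} gives
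\begin{equation}\label{phase}
\big|\dot\Delta_\alpha+v_*\beta\sin\chi_\alpha\big|\le3v_*\rho=v_*\beta/20.
\end{equation}
Hence $|\dot\Delta_\alpha|\le2v_*\beta$, which implies (b) and $|\dot\xi|\le3v_*$.

Now let $X$ be a lattice walk. In each of the intervals of length $8/v_*$ in the definition, $\Delta_\alpha$ changes by at most $16\beta\le0.1$. Suppose that $0.6\le\Delta_\alpha\le0.7$ at the start of such an interval. Then $0.5\le\Delta_\alpha\le0.8$ throughout it, and $\sin\chi_\alpha=\sin\Delta_\alpha\ge0.47$ whenever $X\in\Lambda$. By \eqref{phase}, the increment of $\Delta_\alpha$ over the interval is at most
\[
8\beta\,(-0.75\cdot0.47+0.25+0.05)<0.
\]
Negative values are treated in the same way. By induction, $|\Delta_\alpha|\le0.7$ at all endpoints of the intervals, and $|\Delta_\alpha|\le0.8$ at all times. Thus $|\xi-X|\le1.6/2\pi<0.26$, which is (c).

\emph{Step 2: the network.} For $p\in\Sigma$ define $\Phi_p(P)=9/2-\|p-\xi\|/\eps$ on $\mathcal P$, and extend it continuously to $\R^6$. The function $\Psi$ is continuous, bounded and nonconstant. By Hornik's theorem \cite{Hornik}, the linear combinations of its compositions with affine functions are dense in the continuous functions on any compact set. So there are finitely many affine functions $l_j$ and vectors $c_j$ such that
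\[
\Big|\sum_jc_j\Psi(l_j(P))-(F,\Phi)(P)\Big|\le\rho/2\qquad\text{for }|P|\le14.
\]
Let $\varrho$ be the density of Lemma~\ref{lem:linear}, and put $\tau=\int\bar\varrho=\int s\varrho(s)\,ds\in(0,1]$. We use six linear columns indexed by $i$, one hidden column for each $j$, and the reference columns $p\in\Sigma$. For a small $\lambda>0$ define
\[
\tilde P_i=\frac{\bar u_i-\Psi(h_0)}{\lambda\Psi'(h_0)},\qquad
(\tilde F,\tilde\Phi)=\sum_jc_j\bar u_j,\qquad
y=\tilde P+v_*\tau(\tilde F+\mathbf v).
\]
The inputs are
\[
h_i=h_0+\lambda y_i,\qquad h_j=l_j(\tilde P),\qquad h_p=4h_*\tilde\Phi_p.
\]
They are affine in the column means and in $v$. The network is prepared by using the same formulas for $t<0$, with $y=\tilde P=P_0$ and $\tilde\Phi=\Phi(P_0)$.

We choose $v_*$, then $\lambda$, then $\delta_1\le\min(1,\delta_0)$, each sufficiently small. Accuracy bounds the means of the hidden columns. Hence $|\tilde F+\mathbf v|+1\le C_1$ on $[0,t_1]$, for a constant $C_1$ independent of these three choices.

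\emph{Step 3: the network satisfies \eqref{shadow}.} Take $v_*\le\min\{1/(3C_1),\kappa/3\}$. By Lemma~\ref{lem:linear}, we can choose $\lambda$ and $\delta_1$ so that
\begin{equation}\label{filter}
|\tilde P(t)-(\varrho*y)(t)|\le v_*\tau\rho/4
\end{equation}
at each $t\in[0,t_1]$ such that $|y|\le14$ before $t$. In particular $|\tilde P(0)|<13$. Let $t_*>0$ be the first time at which $|\tilde P|=13$, or $t_1$ if there is none. Up to $t_*$ we have $|y|\le14$, so \eqref{filter} holds. The following estimates concern times up to $t_*$.

Define $P=\tau^{-1}\bar\varrho*y$. Then $P=P_0$ for $t\le0$, and $\tau\dot P=y-\varrho*y$ almost everywhere. By \eqref{filter} and the definition of $y$,
\begin{equation}\label{Pdot}
|\dot P-v_*(\tilde F+\mathbf v)|\le v_*\rho/4,\qquad|\dot P|\le C_1v_*\qquad(t>0).
\end{equation}
To compare $P$ with $\tilde P$, let $\varrho_1=\varrho-\bar\varrho$. This function is nonnegative, its integral is $1-\tau$, and its first moment is at most $\tau$. From $y=\tau P+\varrho_1*y+\tau\dot P$ we obtain
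\[
y-P=\varrho_1*(y-P)+\big(\varrho_1*P-(1-\tau)P\big)+\tau\dot P.
\]
Each of the last two terms is at most $\tau C_1v_*$ in norm. Taking essential suprema gives $|y-P|\le2C_1v_*$. Hence $|\tilde P-P|\le3C_1v_*\le1$, and $|P|\le14$.

It follows that $|\tilde P(t-s)-P(t)|\le C_1v_*(3+s)$ for all $s\ge0$. By \eqref{fading},
\[
|\bar u_j(t)-\Psi(l_j(P(t)))|\le\delta_1+4C_1v_*\Lip(\phi\circ l_j).
\]
For small $v_*$ and $\delta_1$ this yields $|(\tilde F,\tilde\Phi)-(F,\Phi)(P)|\le3\rho/4$. With \eqref{Pdot}, this proves \eqref{shadow} up to $t_*$. Step 1 then gives $|\tilde P|\le|P|+1<13$, so $t_*=t_1$.

\emph{Step 4: the reference module.} The path $\xi$ is $\kappa$-Lipschitz. If $\|p-\xi(t)\|\le3\eps$, then on $[t-T,t]$ we have $\Phi_p(P)\ge1/2$, and so $h_p\ge h_*$. If $\|p-\xi(t)\|\ge6\eps$, then $h_p\le-h_*$ there. By Lemma~\ref{lem:switch}, the reference follows $\xi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:persist}}]
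Give $n$ neurons to each column of the integrator, and use its module as the reference for the network of Section~\ref{sec:correct}. The weight is bounded. The number of neurons is at most $C_2n$, with $C_2$ independent of $L$. Given $N$, take the largest $L$ for which $C_2n\le N$. Then $n\ge c'N$ and $L\ge c'N/\log N$ for some $c'>0$.

The modules of the theorem are the $nd$ modules owned by the vertices. Each has $|\Sigma|M$ neurons, and Lemma~\ref{lem:freq} gives the bounds on their frequencies. By Lemma~\ref{lem:lln}, all columns of the integrator are $\delta_1$-accurate on $[0,t_1]$, except with probability at most $C(1+t_1)e^{-c_{\delta_1}n}$. Proposition~\ref{prop:integrator} then provides $\xi$ with (b) and (c), and Proposition~\ref{prop:correct} gives (a). For $t_1=e^{cN}$, with $c$ small and $N$ large, the total probability of failure is at most $e^{-cN}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:range}}]
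Call $x$ \emph{compatible} with a state if $|x|\le2^{L-3}$, the reference displays $x$, and all but at most $n/1600$ vertices have each of their modules displaying $\omega_ex$. Let $D$ select a compatible point if there is one, and let $D=0$ otherwise. Compatibility depends only on which columns are on or off. So $D$ can be chosen as a function of this finite pattern, and it is then measurable.

If a module displays both $\theta$ and $\theta'$, its column $\pi(\theta)$ is on, and so $\|\theta-\theta'\|<7\eps$. Hence the difference of two compatible points satisfies the hypotheses of Lemma~\ref{lem:sep}. Its length is at most $2^{L-2}$, and therefore at most $8\eps<\min(\eta,1/100)$.

Decrease $c$ so that $R\le2^{L-3}$. By Proposition~\ref{prop:correct}, $\xi(t)$ is compatible with $u(t)$ whenever $|\xi(t)|\le R$, which proves the first claim. If $x_0=0$, then (b) gives $|\xi(t)|\le2t$, and \eqref{relative} follows. Finally, \eqref{exact} follows from (c).
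\end{proof}

\section{Limits for arbitrary networks}\label{sec:limits}

In this last section the connectivity is arbitrary. Part (a) of Theorem~\ref{thm:limits} follows the proof of Harris' theorem in \cite{HM}, with attention to the dependence on $N$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:limits}}]
(a) Index the neurons by $i\le N$. By \eqref{skorokhod}, $u_i(t+s)\le e^{-s}u_i(t)+A+\zeta_i$, where $\zeta_i$ depends only on the noise in $[t,t+s]$ and has a second moment bounded uniformly in $s$. Thus there is $C_0=C_0(\sigma,A)\ge1$ such that
\begin{equation}\label{lyapunov}
\E\big[|u(t+1)|^2\,\big|\,u(t)\big]\le\tfrac12|u(t)|^2+C_0N,\qquad
\E|u(t)|^2\le2\,\E|u(0)|^2+C_0N.
\end{equation}

We claim that the transition laws over a unit of time, with a common velocity and from two states with $|u|^2+|u'|^2\le8C_0N$, have a common part of mass at least $p=e^{-C_3N}$, where $C_3=C_3(\sigma,A)$. Shift the time interval to $[0,1]$. By \eqref{skorokhod}, the solution is a nonanticipating function of its initial state and of the process $Y$ given by $dY_i=\phi(h_i)\,dt+\sigma\,dW_i$. By Girsanov's theorem, the two laws of $Y$ have densities $\mathcal L,\mathcal L'$ with respect to the law $\Prob_0$ of $\sigma W$, and
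\[
\E_0[1/\mathcal L],\ \E_0[1/\mathcal L']\le e^{NA^2/\sigma^2}.
\]
Let $\mathcal E$ be the event that $\int_0^1e^r\,dY_i\le-\max(u_i,u_i')$ for all $i$. On $\mathcal E$, formula \eqref{skorokhod} gives the same final state for both initial states. Under $\Prob_0$ these integrals are independent centred Gaussians, so $\Prob_0(\mathcal E)\ge\exp(-C(N+|u|^2+|u'|^2))$. By the Cauchy--Schwarz inequality, the common mass is at least
\[
\E_0\big[1_{\mathcal E}\min(\mathcal L,\mathcal L')\big]\ge\frac{\Prob_0(\mathcal E)^2}{\E_0[1/\mathcal L+1/\mathcal L']}\ge e^{-C_3N}.
\]

Couple the two processes at the times $t_0+1,t_0+2,\dots$, using a maximal coupling at each step. Let
\[
\mathcal V=\frac{p\,(|u|^2+|u'|^2)}{4C_0N},\qquad\mathcal R=1_{\{u\ne u'\}}(1+\mathcal V).
\]
By \eqref{lyapunov}, the conditional mean of $\mathcal V$ after one step is at most $(\mathcal V+p)/2$. Suppose that $u\ne u'$. If $\mathcal V\le2p$, the claim applies, and the conditional mean of $\mathcal R$ after one step is at most $1-p/2+\mathcal V/2\le(1-p/2)\mathcal R$. If $\mathcal V>2p$, it is at most $1+3\mathcal V/4\le(1-p/6)\mathcal R$. So $\E\mathcal R$ contracts by a factor $1-p/6$ at each step. It bounds the total variation distance, and at time $t_0$ it is at most $2+\E|u(0)|^2$ by \eqref{lyapunov}.

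(b) Compare $v\equiv0$ with $v\equiv s\,\mathbf e_1$, where $s=2c_0/\sqrt{Nt}$. At any given state, the two drifts differ by at most $sb\Lip\phi$ in each coordinate. By Girsanov's theorem, the relative entropy of the two laws on $[0,t]$ is at most
\[
\frac{Nt\,(sb\Lip\phi)^2}{2\sigma^2}=\frac18.
\]
By Pinsker's inequality their total variation distance is at most $1/4$. The two final positions are at distance $2c_0\sqrt{t/N}$, so the open discs of radius $c_0\sqrt{t/N}$ around them are disjoint. The two probabilities that $D(u(t))$ lies in the correct disc therefore add up to at most $5/4$, and one of them is at most $5/8$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACKM} N. Agarwal, K. Chandrasekaran, A. Kolla and V. Madan. On the expansion of group-based lifts. \emph{SIAM J. Discrete Math.} 33, 2019. arXiv:1311.3268.
\bibitem{AB} H. Agmon and Y. Burak. A theory of joint attractor dynamics in the hippocampus and the entorhinal cortex accounts for artificial remapping and grid cell field-to-field variability. \emph{eLife} 9:e56894, 2020.
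\bibitem{BGP} L. Bertini, G. Giacomin and C. Poquet. Synchronization and random long time dynamics for mean-field plane rotators. \emph{Probab. Theory Related Fields} 160, 2014.
\bibitem{Burak} Y. Burak. Spatial coding and attractor dynamics of grid cells in the entorhinal cortex. \emph{Curr. Opin. Neurobiol.} 25, 2014.
\bibitem{BF09} Y. Burak and I. R. Fiete. Accurate path integration in continuous attractor network models of grid cells. \emph{PLoS Comput. Biol.} 5, 2009.
\bibitem{BF12} Y. Burak and I. R. Fiete. Fundamental limits on persistent activity in networks of noisy neurons. \emph{Proc. Natl. Acad. Sci. USA} 109, 2012.
\bibitem{CCS} J. A. Carrillo, A. Clini and S. Solem. The mean field limit of stochastic differential equation systems modelling grid cells. arXiv preprint, 2021; \emph{SIAM J. Math. Anal.} 55, 2023.
\bibitem{CHS} J. A. Carrillo, H. Holden and S. Solem. Noise-driven bifurcations in a neural field system modelling networks of grid cells. arXiv:2109.07936.
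\bibitem{CRS1} J. A. Carrillo, P. Roux and S. Solem. Noise-driven bifurcations in a nonlinear Fokker--Planck system describing stochastic neural fields. arXiv:2205.11968.
\bibitem{CRS2} J. A. Carrillo, P. Roux and S. Solem. Well-posedness and stability of a stochastic neural field in the form of a partial differential equation. arXiv:2307.08077.
\bibitem{CC} S. Chan-ashing and Q. Cormier. Metastable confinement of particle systems near linearly stable McKean--Vlasov equilibria. arXiv:2610.13655.
\bibitem{Chandra} S. Chandra, S. Sharma, R. Chaudhuri and I. Fiete. Episodic and associative memory from spatial scaffolds in the hippocampus. \emph{Nature} 638, 2025.
\bibitem{CF} R. Chaudhuri and I. Fiete. Associative content-addressable networks with exponentially many robust stable states. arXiv:1704.02019.
\bibitem{CW} B. Chen and G. W. Wornell. Analog error-correcting codes based on chaotic dynamical systems. \emph{IEEE Trans. Commun.} 46, 1998.
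\bibitem{EA} C. Eliasmith and C. H. Anderson. \emph{Neural Engineering}. MIT Press, 2003.
\bibitem{FBB} I. R. Fiete, Y. Burak and T. Brookings. What grid cells convey about rat location. \emph{J. Neurosci.} 28, 2008.
\bibitem{FST} I. Fiete, D. J. Schwab and N. M. Tran. A binary Hopfield network with $1/\log(n)$ information rate and applications to grid cell decoding. arXiv:1407.6029.
\bibitem{Friedman} J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195, 2008.
\bibitem{Hafting} T. Hafting, M. Fyhn, S. Molden, M.-B. Moser and E. I. Moser. Microstructure of a spatial map in the entorhinal cortex. \emph{Nature} 436, 2005.
\bibitem{HM} M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}. Birkh\"auser, 2011.
\bibitem{Hornik} K. Hornik. Approximation capabilities of multilayer feedforward networks. \emph{Neural Networks} 4, 1991.
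\bibitem{LS} P.-L. Lions and A.-S. Sznitman. Stochastic differential equations with reflecting boundary conditions. \emph{Comm. Pure Appl. Math.} 37, 1984.
\bibitem{MB} N. Mosheiff and Y. Burak. Velocity coupling of grid cell modules enables stable embedding of a low dimensional variable in a high dimensional neural attractor. \emph{eLife} 8:e48494, 2019.
\bibitem{PK} P. Panteleev and G. Kalachev. Quantum LDPC codes with almost linear minimum distance. \emph{IEEE Trans. Inform. Theory} 68, 2022.
\bibitem{Rowland} D. C. Rowland, Y. Roudi, M.-B. Moser and E. I. Moser. Ten years of grid cells. \emph{Annu. Rev. Neurosci.} 39, 2016.
\bibitem{Seung} H. S. Seung. How the brain keeps the eyes still. \emph{Proc. Natl. Acad. Sci. USA} 93, 1996.
\bibitem{SS} M. Sipser and D. A. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory} 42, 1996.
\bibitem{SF} S. Sreenivasan and I. Fiete. Grid cells generate an analog error-correcting code for singularly precise neural computation. \emph{Nat. Neurosci.} 14, 2011.
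\bibitem{Taylor} M. G. Taylor. Reliable information storage in memories designed from unreliable components. \emph{Bell Syst. Tech. J.} 47, 1968.
\bibitem{VC} V. A. Vaishampayan and S. I. R. Costa. Curves on a sphere, shift-map dynamics, and error control for continuous alphabet sources. \emph{IEEE Trans. Inform. Theory} 49, 2003.
\bibitem{Yoo} Y. Yoo, O. O. Koyluoglu, S. Vishwanath and I. Fiete. Multi-periodic neural coding for adaptive information transfer. \emph{Theoret. Comput. Sci.} 633, 2016.
\bibitem{Zemor} G. Z\'emor. On expander codes. \emph{IEEE Trans. Inform. Theory} 47, 2001.
\bibitem{Zlokapa} A. Zlokapa, A. K. Tan, J. M. Martyn, I. R. Fiete, M. Tegmark and I. L. Chuang. Fault-tolerant neural networks from biological error correction codes. arXiv:2202.12887.
\end{thebibliography}

\end{document}
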